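# A global splitting of the dual of the Virasoro algebra, and bosonization of its coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We cover the dual of the Virasoro algebra, at nonzero central charge, by invariant open sets $U_0,U_1,\dots$. For $m\ge1$, the set $U_m$ is equivariantly Poisson isomorphic to the product of a symplectic vector space with an explicit domain in $\mathfrak{sl}_2(\mathbb R)^*$. For $U_0$ the second factor is a half-line. The isomorphisms are real analytic in every Sobolev space $H^N$, $N\ge-1$. In particular, every orbit through a constant has a global $S^1$-equivariant Darboux chart, as conjectured by Alekseev, Chekeres and Youmans, and the chart extends to the finite-action completion of the orbit. We also determine when the whole diffeomorphism group can act affinely in a Darboux chart.

## 1. Introduction

### Setting

Fix $c>0$. The coadjoint action of $\mathrm{Diff}^+(S^1)$ on $2\pi$-periodic functions is $b^f=f'^2\,b\circ f+\frac c{12}\mathrm{Sch}(f)$, where $\mathrm{Sch}$ is the Schwarzian derivative. Each orbit carries the Kirillov–Kostant–Souriau form $\omega$. Rigid rotations have moment map $\mu=\int_0^{2\pi}b$, the Schwarzian action. We write $\mathcal O_{b_0}$ for the orbit of a constant $b_0$.

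Put $q(x)=-\frac{24\pi^2}{c}\,b(2\pi x)$, a function on $\mathbb T=\mathbb R/\mathbb Z$, and let $[q]=\int_0^1q$. The action becomes $q^f=f'^2\,q\circ f-\frac12\mathrm{Sch}(f)$. A vector field $\xi$ acts by
$$P_q\xi=-\tfrac12\xi'''+2q\xi'+q'\xi .$$
In these terms
$$\omega=\tfrac c6\,\Omega,\qquad \Omega(P_q\xi,P_q\eta)=\int_0^1\xi\,P_q\eta,\qquad \mu=-\tfrac{c}{12\pi}[q].\tag{1}$$
The Poisson bracket belonging to $\Omega$ is $\{F,G\}=\int\nabla F\,P_q\nabla G$. This is the second bracket of the KdV equation.

### Previous results

Alekseev, Chekeres and Youmans [ACY] proved that $\mathcal O_{b_0}$ has a global $S^1$-equivariant Darboux chart when $b_0\le0$. In their chart all of $\mathrm{Diff}^+(S^1)$ acts affinely. They conjectured that a global $S^1$-equivariant chart exists for $0<b_0\le c/24$ and, in their Section 4, for all $b_0>0$.

An earlier result from the KdV literature is closely related. Kappeler and Makarov [KM] showed that, for $N\ge0$, each individual leaf of the second bracket in $H^N(\mathbb T)$ has global action-angle variables, and that the angles are those of the first bracket.

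Transversally to the orbits, the known results include the classification and local versal deformations of Lazutkin and Pankratova [LP], and the Morita equivalence with an open part of $\widetilde{SL}_2(\mathbb R)$ due to Alekseev and Meinrenken [AM].

### Results

Let $H^N=H^N(\mathbb T,\mathbb R)$. Let $\ell^2_s$ be the real Hilbert space of complex sequences $(w_n)_{n\ge1}$ with $\sum n^{2s}|w_n|^2<\infty$. The index $\infty$ denotes smooth functions, respectively rapidly decreasing sequences.

For $q\in H^{-1}$, let $\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\cdots$ be the periodic and antiperiodic eigenvalues of $-\partial_x^2+q$. Put $\lambda_0^+=\lambda_0$ and $\lambda_{-1}^+=-\infty$. For $m\ge0$ define
$$B_m=(\lambda_{m-1}^+,\lambda_{m+1}^-),\qquad U_m=\{q\in H^{-1}:0\in B_m(q)\}.$$
The intervals $B_m$ cover $\mathbb R$, so the open sets $U_m$ cover $H^{-1}$.

The model for $U_m$ has coordinates $A\in\mathbb R$ and $w=(w_n)_{n\ge1}$. Let $\epsilon_n=\operatorname{sign}(n-m)$ for $n\neq m$. Up to conjugation and antisymmetry, the nonzero brackets are
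$$\{w_n,\bar w_n\}=i\epsilon_n\quad(n\ne m),\qquad\text{and, if }m\ge1,\quad \{w_m,A\}=iw_m,\quad\{w_m,\bar w_m\}=2iA .$$
For $m\ge1$, the pair $(A,w_m)$ thus gives linear coordinates on $\mathfrak{sl}_2(\mathbb R)^*$. The Casimir function is
$$C=A\quad(m=0),\qquad C=A^2-|w_m|^2\quad(m\ge1).$$
Set $J_n=\epsilon_n|w_n|^2$ for $n\ne m$, set $J_m=A$ if $m\ge1$, and let $\theta_n=\arg w_n$.

A symplectic leaf of the model is the product of the space of all $(w_n)_{n\ne m}$ with a set $\mathcal C$. Here $\mathcal C$ is a point of $\mathbb R$ if $m=0$, and a coadjoint orbit of $SL_2(\mathbb R)$ if $m\ge1$. Where the angles are defined, the symplectic form of the leaf is $\sum d\theta_n\wedge dJ_n$. The term $n=m$ is omitted if $\mathcal C$ is the origin.

**Theorem 1.** *For every $m\ge0$ there is a map $\Psi_m=(A,w)$ on $U_m$ with the following properties.*

*(a) For every integer $N\ge-1$, it is a real analytic diffeomorphism of $U_m\cap H^N$ onto*
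$$V_m^N=\{(A,w)\in\mathbb R\times\ell^2_{N+3/2}:\ C<\pi^2\}.$$
*Hence it is also a diffeomorphism of $U_m\cap H^\infty$ onto $V_m^\infty$.*

*(b) The set $U_m\cap H^\infty$ is a union of coadjoint orbits, and $\Psi_m$ maps them symplectomorphically onto the symplectic leaves of $V_m^\infty$.*

*(c) The translation $q\mapsto q(\cdot+s)$ fixes $A$ and multiplies $w_n$ by $e^{2\pi ins}$. Its moment map is*
$$[q]=-\pi^2m^2-C+2\pi\sum_{n\ge1}nJ_n.\tag{2}$$

So every Virasoro orbit is the product of a symplectic vector space with a point, a plane, a half-cylinder or a cylinder. For orbits through constants we obtain both forms of the conjecture in [ACY].

**Corollary 2.** *Let $b_0\in\mathbb R$. Put $\mathcal N=\{n\ge1:n^2\ne24b_0/c\}$ and $\epsilon_n=\operatorname{sign}(n^2-24b_0/c)$. There is a diffeomorphism of $\mathcal O_{b_0}$ onto the space of all rapidly decreasing complex sequences $(u_n)_{n\in\mathcal N}$ such that rotation by $\phi$ acts by $u_n\mapsto e^{in\phi}u_n$, and*
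$$\omega=-\frac{i\pi c}6\sum_{n\in\mathcal N}\epsilon_n\,n\,du_n\wedge d\bar u_n,\qquad \mu=2\pi b_0-\frac{\pi c}6\sum_{n\in\mathcal N}\epsilon_n\,n^2|u_n|^2 .$$
*For each integer $N\ge-1$, it extends to a real analytic diffeomorphism of the closure of $\mathcal O_{b_0}$ in $H^N$ onto $\ell^2_{N+2}(\mathcal N)$.*

For $b_0\le c/24$, which includes the Teichmüller orbit, put $u(y)=2\operatorname{Re}\sum u_ne^{iny}$. The formulas then read
$$\omega=\frac c{24}\int_0^{2\pi}\delta u\wedge\delta u',\qquad \mu=2\pi b_0-\frac c{24}\int_0^{2\pi}u'^2 .$$
The case $N=-1$ corresponds exactly to the fields $u$ of finite action. By [ADS], the corollary also gives global Darboux coordinates on the Teichmüller spaces of a disk with one cone point of angle not in $2\pi\mathbb Z$.

The affine property of the chart in [ACY] does not extend to any positive $b_0$.

**Theorem 3.** *The orbit $\mathcal O_{b_0}$ is symplectomorphic to a Fréchet space with a constant symplectic form, in such a way that $\mathrm{Diff}^+(S^1)$ acts by affine maps, if and only if $b_0\le0$.*

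### What is new

The new results are:

- the splitting in Theorem 1, which is a single chart across singular and regular orbits, with a linear transverse Poisson structure and an explicit image;
- its validity, and that of Corollary 2, down to $H^{-1}$;
- the obstruction in Theorem 3.

The idea of keeping the KdV angles and changing the actions is due to [KM]. I know that paper only through its abstract. I claim no priority for any statement about a single orbit in $H^N$, $N\ge0$, that can be read off from it. None of its results is used below.

## 2. Quoted facts

Write $G_n=[\lambda_n^-,\lambda_n^+]$ for $n\ge1$, and $G_0=(-\infty,\lambda_0]$. The open intervals between these sets are the *bands*.

**(F1) Floquet theory** ([KP]; for $H^{-1}$ see [Ko, KMT]). Write $q=[q]+\sigma'$ with $\sigma\in L^2$ of mean zero. The equation $-\psi''+q\psi=\lambda\psi$ is read as a first order system for $(\psi,\psi'-\sigma\psi)$. The trace $\Delta(\lambda,q)$ of its monodromy is holomorphic on $\mathbb C\times H^{-1}_{\mathbb C}$.

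For real $q$, the zeros of $\Delta^2-4$, with multiplicity, are $\lambda_0$ and the $\lambda_n^\pm$. They depend continuously on $q$. One has $|\Delta|<2$ on the bands and $(-1)^n\Delta\ge2$ on $G_n$. On the sets $G_n$ put $v=\operatorname{arccosh}|\Delta/2|$.

For smooth $q$, one has $\lambda_n^\pm=\pi^2n^2+O(1)$ and
$$\Delta=2\cos\sqrt\lambda+[q]\,\frac{\sin\sqrt\lambda}{\sqrt\lambda}+O\big(|\lambda|^{-1}e^{|\operatorname{Im}\sqrt\lambda|}\big).\tag{3}$$
The monodromy is $\pm1$ exactly at the double zeros of $\Delta^2-4$. The gradient $\nabla\Delta(\lambda)$ is a periodic linear combination of products of two solutions, and therefore
$$P_q\nabla\Delta(\lambda)=2\lambda\,\partial_x\nabla\Delta(\lambda).\tag{4}$$

**(F2) The quasimomentum** [MO]. For smooth real $q$ there is a holomorphic map $k$ from the upper half-plane to the first quadrant, continuous up to $\mathbb R$, with $2\cos k=\Delta$. It equals $\pi n+iv$ on $G_n$ for $n\ge0$. On the band $(\lambda_{n-1}^+,\lambda_n^-)$ it is real and increases from $\pi(n-1)$ to $\pi n$.

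**(F3) Birkhoff coordinates for the first KdV bracket** ([KP] for $N\ge0$, [KMT] for $N=-1$). There are complex functions $z_n(q)$, $n\ge1$, which depend only on $q-[q]$ and have the following properties.

1. For each integer $N\ge-1$, the map $\Phi:q\mapsto([q],z(q))$ is a real analytic diffeomorphism $H^N\to\mathbb R\times\ell^2_{N+1/2}$.
2. $|z_n|^2=I_n:=\frac2\pi\int_{G_n}v(t)\,dt$.
3. For the bracket $\int\nabla F\,\partial_x\nabla G$, the bracket of $z_n$ with $\bar z_n$ is $i$, and the other brackets of coordinates vanish. The flow of $\partial_x\nabla I_n$ is thus $z_n\mapsto e^{it}z_n$, with the other coordinates fixed. This flow preserves $\Delta$.
4. Translation by $s$ multiplies $z_n$ by $e^{2\pi ins}$. This follows from item 3 and the identity $\frac12\|q-[q]\|_{L^2}^2=\sum2\pi nI_n$ of [KP].
5. The reflection $q(x)\mapsto q(-x)$ replaces every $z_n$ by $\bar z_n$ [KMo, Addendum to Theorem 1.1].

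We need a weak form of (3) for singular potentials.

**Lemma 4.** *For $|\lambda|\ge1$, the functions $q\mapsto e^{-|\operatorname{Im}\sqrt\lambda|}\Delta(\lambda,q)$ and their differentials are bounded on bounded subsets of $H^{-1}_{\mathbb C}$, uniformly in $\lambda$. Given $q_0\in H^{-1}$ and $\delta>0$, there are a complex ball $W$ around $q_0$ and a number $L$ such that*
$$|\Delta(\lambda,q)-2\cos\sqrt\lambda|\le\delta\,e^{|\operatorname{Im}\sqrt\lambda|}\qquad(q\in W,\ |\lambda|\ge L).$$

*Proof.* Let $\rho=\sqrt\lambda$. The vector $Y=(\psi,(\psi'-\sigma\psi)/\rho)$ satisfies
$$Y'=\rho\begin{pmatrix}0&1\\-1&0\end{pmatrix}Y+\begin{pmatrix}\sigma&0\\([q]-\sigma^2)/\rho&-\sigma\end{pmatrix}Y .$$
The propagator of the first term has norm $e^{|\operatorname{Im}\rho|x}$. The second matrix is bounded in $L^1$ when $q$ stays in a bounded set. Gronwall's inequality bounds the functions, and Cauchy's estimate then bounds their differentials. The last claim follows from this uniform Lipschitz bound and from (3), applied to a smooth potential close to $q_0$. ∎

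## 3. Analysis near one gap

The function $\varphi(t)=(\arccos t)^2$ extends holomorphically to $\mathbb C\setminus(-\infty,-1]$. It maps $(-1,\infty)$ decreasingly onto $(-\infty,\pi^2)$, and its only zero is a simple zero at $1$. Since $(-1)^n\Delta>-2$ on $B_n$, the function
$$Q_n(\lambda)=\varphi\big((-1)^n\Delta(\lambda)/2\big)$$
is holomorphic near $B_n$ for every $n\ge0$.

Now let $n\ge1$ and write $\lambda_n^\pm=\tau_n\pm r_n$. Near $B_n$ we can factor
$$Q_n=g_n^2\,y_n^2,\qquad y_n=\sqrt{(\lambda-\tau_n)^2-r_n^2},$$
with $g_n$ holomorphic and positive on $B_n$. The root $y_n$ is cut along $G_n$ and is asymptotic to $\lambda$ at infinity.

Put $\kappa_n=g_ny_n$. Then $2\cos\kappa_n=(-1)^n\Delta$, and $\kappa_n(t\pm i0)=\pm iv(t)$ on $G_n$. For smooth $q$ we have $\kappa_n=k-\pi n$ in the upper half-plane, because the two agree on the band to the right of $G_n$.

All contours below run counterclockwise around $G_n$ in a thin neighbourhood of $B_n$. For $h$ holomorphic inside the contour, shrinking the contour gives
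$$\frac1{2\pi i}\oint\kappa_nh\,d\lambda=-\frac1\pi\int_{G_n}vh\,dt.\tag{5}$$
By Cauchy's formula and (5),
$$\kappa_n=R_n+S_n,\qquad S_n(\lambda)=\frac1\pi\int_{G_n}\frac{v(t)\,dt}{t-\lambda},\qquad R_n(\lambda)=\frac1{2\pi i}\oint\frac{\kappa_n(t)\,dt}{t-\lambda}.$$
The last contour also encloses $\lambda$, so $R_n$ is holomorphic near all of $B_n$.

For $h$ holomorphic near $G_n$, define
$$\langle h\rangle_n=\frac{\int_{-1}^1\sqrt{1-s^2}\,(g_nh)(\tau_n+sr_n)\,ds}{\int_{-1}^1\sqrt{1-s^2}\,g_n(\tau_n+sr_n)\,ds}.\tag{6}$$
This is the average of $h$ against a probability measure on $G_n$, also when $G_n$ is a point. It satisfies $\frac2\pi\int_{G_n}vh\,dt=I_n\langle h\rangle_n$.

These objects depend analytically on $q$. Indeed, fix $q_0$ and a thin convex complex neighbourhood $D$ of a compact subinterval of $B_n(q_0)$ containing $G_n(q_0)$. For complex $q$ near $q_0$, the function $Q_n$ has exactly two zeros in $D$. By the argument principle, $\tau_n$ and $r_n^2$ are holomorphic in $q$. Hence $g_n$ and $R_n$ are jointly holomorphic in $(\lambda,q)$. The integrals in (6) are even in $r_n$. So $\langle h\rangle_n$ is holomorphic in $q$ whenever $h$ is jointly holomorphic.

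Write $R_n[t,\lambda]=(R_n(t)-R_n(\lambda))/(t-\lambda)$. Identity (7) below has the form of the loop equation of random matrix theory. It is what produces the factor $\mathfrak{sl}_2(\mathbb R)^*$.

**Lemma 5.** *Let $q\in H^{-1}$, $n\ge1$ and $\lambda\in B_n$. Then*
$$R_n(\lambda)^2-Q_n(\lambda)=I_n\,\langle R_n[\cdot,\lambda]\rangle_n,\tag{7}$$
$$R_n'(\lambda)\ge\frac1{2\sqrt{\lambda-\lambda_0}},\tag{8}$$
$$r_n^2\le2\sqrt{\lambda_n^+-\lambda_0}\;I_n.\tag{9}$$
*If $q$ is smooth, the lower bound (8) also holds for $k'$ on the bands, and in the upper half-plane*
$$k(\lambda)^2=\lambda-[q]+2\pi\sum_{j\ge1}jS_j(\lambda).\tag{10}$$

*Proof.* Take a contour enclosing $G_n$ and $\lambda$. The functions $S_n$ and $S_n^2$ are holomorphic off $G_n$ and vanish at infinity, so their integrals against $dt/(t-\lambda)$ vanish. Cauchy's formula for $Q_n=(R_n+S_n)^2$ therefore gives
$$Q_n(\lambda)=R_n(\lambda)^2+\frac1{\pi i}\oint S_n(t)\,R_n[t,\lambda]\,dt .$$
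We may replace $S_n$ by $\kappa_n$ in this integral. Then (5) gives (7).

Let $q$ be smooth. By (F2), both $k$ and $k^2$ map the upper half-plane into itself and are continuous up to $\mathbb R$. The Herglotz measure of $k^2$ is $2jv(t)\,dt$ on $G_j$, and zero on the bands. Its total mass is $\pi\sum jI_j<\infty$. By (3), $k^2=-v^2=\lambda-[q]+o(1)$ as $\lambda\to-\infty$. This determines the affine term in the Herglotz representation and proves (10).

By (10), $(k^2)'\ge1$ on $(-\infty,\lambda_0)$. Hence $v(t)\ge\sqrt{\lambda_0-t}$ there. The Herglotz measure of $k$ is $v\,dt/\pi$ on $\bigcup_{j\ge0}G_j$, and subtracting $S_n$ removes its part on $G_n$. So both $k'$ on the bands and $R_n'$ on $B_n$ are at least
$$\frac1\pi\int_{-\infty}^{\lambda_0}\frac{\sqrt{\lambda_0-t}}{(t-\lambda)^2}\,dt=\frac1{2\sqrt{\lambda-\lambda_0}}.$$
Inequality (8) extends to $H^{-1}$ by density and continuity.

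Finally, apply Cauchy's formula to $g_n=(R_n+S_n)/y_n$. The functions $S_n/y_n$ and $1/y_n$ vanish at infinity, so
$$g_n(\lambda)=\frac1{2\pi i}\oint\frac{R_n[t,\lambda]}{y_n(t)}\,dt=\frac1\pi\int_{-1}^1R_n[\tau_n+sr_n,\lambda]\,\frac{ds}{\sqrt{1-s^2}}.$$
By (8), $g_n\ge1/(2\sqrt{\lambda_n^+-\lambda_0})$ on $G_n$. Since $I_n=\frac2\pi r_n^2\int_{-1}^1\sqrt{1-s^2}\,g_n(\tau_n+sr_n)\,ds$, this gives (9). ∎

## 4. The map $\Psi_m$

Fix $m\ge0$ and let $q\in U_m$. For $n\ge1$ with $n\ne m$, every point of $G_n$ has sign $\epsilon_n$. Define
$$C=Q_m(0),\qquad J_n=S_n(0),\qquad a_n^2=\epsilon_n\Big\langle\frac1{2\lambda}\Big\rangle_n\quad(n\ne m).$$
If $m\ge1$, define also
$$J_m=-R_m(0),\qquad a_m^2=\langle R_m[\cdot,0]\rangle_m .$$
All $a_n^2$ are positive; for $n=m$ this follows from (8). Take $a_n>0$ and set
$$w_n=a_nz_n,\qquad A=\begin{cases}C,&m=0,\\ J_m,&m\ge1,\end{cases}\qquad\Psi_m=(A,w).$$

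Then $J_n=\epsilon_n|w_n|^2$ for $n\ne m$. For $m\ge1$, identity (7) at $\lambda=0$ says that $C=A^2-|w_m|^2$. So the notation agrees with that of the model. Also $C<\pi^2$ and
$$(-1)^m\Delta(0)=2\cos\sqrt C>-2\ \text{ on }U_m,\qquad(-1)^m\Delta(0)=-2\ \text{ on }\partial U_m.\tag{11}$$

Let $\Gamma_n$ be a contour around $G_n$ which encloses $0$ if $n=m$, and leaves $0$ outside otherwise. For every $n\ge1$,
$$I_n=-\frac1{\pi i}\oint_{\Gamma_n}\kappa_n\,d\lambda,\qquad J_n=-\frac1{\pi i}\oint_{\Gamma_n}\kappa_n\,\frac{d\lambda}{2\lambda}.$$
Differentiating $2\cos\kappa_n=(-1)^n\Delta$ in $q$, we get
$$\nabla I_n=\frac{(-1)^n}{2\pi i}\oint_{\Gamma_n}\frac{\nabla\Delta}{\sin\kappa_n}\,d\lambda,\qquad\nabla J_n=\frac{(-1)^n}{2\pi i}\oint_{\Gamma_n}\frac{\nabla\Delta}{\sin\kappa_n}\,\frac{d\lambda}{2\lambda}.\tag{12}$$

**Lemma 6.** *The maps $q\mapsto(na_n)_n$ and $q\mapsto(1/(na_n))_n$ are real analytic from $U_m$ to $\ell^\infty$. For each $q\in U_m$, $\lambda_n^\pm=\pi^2n^2+o(n)$.*

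*Proof.* Each $a_n$ is analytic and positive by Section 3. It suffices to show that, for all large $n$, the functions $na_n$ extend holomorphically to one common complex ball around a given $q_0$, where they are uniformly bounded and bounded away from zero.

Write $\lambda=\pi^2n^2+n\zeta$ with $|\zeta|\le1$. Then $\sqrt\lambda=\pi n+\zeta/(2\pi)+O(1/n)$. Let $\delta>0$ be small. By Lemma 4 there are a complex ball $W$ around $q_0$ and an $n_0$ such that
$$|Q_n-\zeta^2/(4\pi^2)|\le\delta\qquad(q\in W,\ n\ge n_0,\ |\zeta|\le1).$$
By Rouché's theorem $Q_n$ has exactly two zeros in this disc. Both satisfy $|\zeta|\le2\pi\sqrt\delta$.

For real $q\in W$ these zeros are $\lambda_n^\pm$. After increasing $n_0$, this holds for one smooth real potential in $W$ by (F1). It then holds for all real $q\in W$ by continuity, since no zero crosses $|\zeta|=1$. As $\delta$ is arbitrary, $\lambda_n^\pm(q_0)=\pi^2n^2+o(n)$.

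On $|\zeta|=1$ we have $(2\pi n\,g_n)^2=1+O(\sqrt\delta)$. By the maximum principle the same holds in the disc. In the disc we also have $\pi^2n^2/\lambda=1+O(1/n)$. For $\delta$ small enough, (6) therefore defines $a_n^2$ holomorphically on $W$, and $2\pi^2n^2a_n^2=1+O(1/n)$ uniformly on $W$. ∎

It follows from Lemma 6 and (F3) that $\Psi_m:U_m\cap H^N\to V_m^N$ is real analytic for every $N\ge-1$.

**Proof of Theorem 1(c).** The functions $A$ and $a_n$ depend only on $\Delta$, so they are invariant under translation. Equivariance now follows from (F3).

Let $q$ be smooth and $m\ge1$. Substitute $k^2=\pi^2m^2+2\pi m(R_m+S_m)+Q_m$ in (10) and cancel the terms with $S_m$:
$$\pi^2m^2+2\pi mR_m(\lambda)+Q_m(\lambda)=\lambda-[q]+2\pi\sum_{n\ne m}nS_n(\lambda).$$
At $\lambda=0$ this is (2). For $m=0$, use $k^2=Q_0$ instead. Both sides of (2) are continuous on $U_m$, because $w$ is continuous with values in $\ell^2_{1/2}$. So (2) holds on all of $U_m$. ∎

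## 5. Proof of Theorem 1(a)

We show that $\Psi_m:U_m\to V_m^{-1}$ is a proper local diffeomorphism. The zero-counting argument in the next proof is of the kind used by McKean and Trubowitz [MT].

**Lemma 7.** *The differential of $\Psi_m$ is invertible at every $q\in U_m$.*

*Proof.* Dots denote derivatives along a tangent vector $\dot q$. In the coordinates $(s,z)=\Phi(q)$, the differential is
$$(\dot s,\dot z)\mapsto\big(\dot A,\ (a_n\dot z_n+z_n\dot a_n)_n\big).$$
By Lemma 6, the map $(\dot s,\dot z)\mapsto(\dot s,(a_n\dot z_n)_n)$ is an isomorphism $\mathbb R\times\ell^2_{-1/2}\to\mathbb R\times\ell^2_{1/2}$. The remainder is a norm limit of finite rank operators, since $\|da_n\|=O(1/n)$ and $\sum|z_n|^2/n<\infty$. So the differential is Fredholm of index zero, and it suffices to prove that it is injective.

Let $\dot q$ lie in the kernel. Then $\dot C=0$ and $\dot J_n=0$ for all $n$, and $\dot s=0$ by (2). By (11), $\dot\Delta(0)=0$. Thus $h(\lambda)=\dot\Delta(\lambda)/\lambda$ is entire and real on $\mathbb R$. By (12),
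$$\oint_{\Gamma_n}\frac{h}{\sin\kappa_n}\,d\lambda=0\qquad(n\ge1).$$
If $G_n$ is not a point, this integral is a nonzero multiple of $\int_{G_n}h/\sinh v\,dt$. If $G_n$ is a point, it is a nonzero multiple of $h(\tau_n)$. In both cases $h$ has a zero $\nu_n\in G_n$. By Lemma 6, $\nu_n=\pi^2n^2(1+o(1/n))$.

Suppose $h\not\equiv0$. Lemma 4 gives $|h(\lambda)|\le K|\lambda|^{-1}e^{|\operatorname{Im}\sqrt\lambda|}$ for $|\lambda|\ge1$. The mean of $|\operatorname{Im}\sqrt\lambda|$ over the circle $|\lambda|=\pi^2j^2$ is $2j$. Jensen's formula on this circle yields
$$\sum_{n\le j}\log\frac{\pi^2j^2}{\max(|\nu_n|,1)}\le2j-2\log j+O(1).$$
By Stirling's formula the left side equals
$$2\log(j^j/j!)+o(\log j)=2j-\log j+o(\log j).$$
This is a contradiction for large $j$. Hence $\dot\Delta\equiv0$, and $\dot I_n=0$ for all $n$ by (12).

If $z_n\ne0$, then both $|z_n|$ and $\arg z_n=\arg w_n$ have derivative zero. If $z_n=0$, then $0=\dot w_n=a_n\dot z_n$. So $\dot z=0$, and $\dot q=0$. ∎

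**Lemma 8.** *For every $M$ there is $K=K(m,M)$ such that $a_n(q)^{-1}\le Kn$ for all $n$, whenever $q\in U_m$ and $|A|+\|w\|_{\ell^2_{1/2}}<M$.*

*Proof.* By density we may assume that $q$ is smooth. Here "bounded" means bounded in terms of $m$ and $M$. By (2), $[q]$ is bounded.

Put $\Lambda=\max(0,\lambda_m^+)-\lambda_0$, so that $-\lambda_0\le\Lambda$. The definition of $a_n$ and (8) give
$$a_n^{-2}\le2\max_{t\in G_n}|t|\quad(n\ne m),\qquad a_m^{-2}\le2\sqrt\Lambda\quad(\text{if }m\ge1).\tag{13}$$

We first bound $\Lambda$, and may assume $\Lambda\ge1$. For $1\le n\le m$, (13) gives $I_n\le2\Lambda|w_n|^2$. By (9), the length of $G_n$ is then at most $4\Lambda^{3/4}|w_n|$.

The interval $(\lambda_0,\lambda_0+\Lambda]$ consists of $G_1,\dots,G_m$ and of parts of at most $m+1$ bands. On those parts $k'\ge1/(2\sqrt\Lambda)$, and $k$ increases by at most $\pi$ on each. Adding up the lengths,
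$$\Lambda\le2\pi(m+1)\Lambda^{1/2}+4\Lambda^{3/4}\sum_{n\le m}|w_n| .$$
So $\Lambda$ is bounded.

Let $\psi_0>0$ be the periodic ground state and let $p=\psi_0'/\psi_0$. Then $q-\lambda_0=p'+p^2$, so $\|p\|_{L^2}^2=[q]-\lambda_0$. In particular $-\Lambda\le\lambda_0\le[q]$, and both $\lambda_0$ and $\|p\|_{L^2}$ are bounded.

The Rayleigh quotient of $-\partial_x^2+q-\lambda_0$ at $\psi_0f$ is $\int\psi_0^2f'^2/\int\psi_0^2f^2$. Moreover $\max\psi_0/\min\psi_0\le e^{\|p\|_{L^2}}$. The min-max principle on $\mathbb R/2\mathbb Z$ gives
$$0\le\lambda_n^\pm-\lambda_0\le e^{2\|p\|_{L^2}}\pi^2n^2 .$$
The lemma now follows from (13). ∎

*Properness.* Suppose that $\Psi_m(q_j)$ converges in $V_m^{-1}$. Then $[q_j]$ converges by (2). By Lemma 8, $|z_n(q_j)|\le Kn|w_n(q_j)|$. So the sequences $z(q_j)$ are bounded in $\ell^2_{-1/2}$ and have uniformly small tails. By (F3), a subsequence of $q_j$ converges in $H^{-1}$ to some $q\in\overline{U_m}$. Since $\lim C(q_j)<\pi^2$, (11) shows that $q\in U_m$. Thus $\Psi_m$ is proper.

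*Bijectivity.* The set $V_m^{-1}$ is star-shaped, hence connected and simply connected. A proper local diffeomorphism into it is a covering map. The set $U_m$ is connected, because it consists of the potentials $p+s$ with
$$[p]=0,\qquad-\lambda_{m+1}^-(p)<s<-\lambda_{m-1}^+(p).$$
So $\Psi_m:U_m\to V_m^{-1}$ is a real analytic diffeomorphism.

*Higher regularity.* Let $q=\Psi_m^{-1}(A,w)$. Then $\Phi(q)=([q],(w_n/a_n(q))_n)$. By Lemma 6 and the case $N=-1$, this is a real analytic function of $(A,w)\in V_m^N$ with values in $\mathbb R\times\ell^2_{N+1/2}$. By (F3), $\Psi_m^{-1}$ maps $V_m^N$ analytically into $H^N$. This proves (a). ∎

## 6. Proof of Theorem 1(b)

In this section all potentials are smooth.

**Step 1: the brackets.** By (4) and (12),
$$P_q\nabla J_n=\partial_x\nabla I_n .$$
By (F3), this vector field rotates $z_n$ and preserves $\Delta$. Hence $\{J_l,J_n\}=0$, and $\{\theta_l,J_n\}=\delta_{ln}$ wherever $\theta_l=\arg z_l$ is defined.

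We claim that $\{\theta_l,\theta_n\}=0$ wherever $z_lz_n\ne0$. By (F3), $\partial_x\nabla\theta_n$ is the image of the vector field $-\partial/\partial I_n$ under $d\Phi^{-1}$, and $\nabla\theta_n$ has mean zero. So $\nabla\theta_n$, like $\nabla J_n$, is a smooth function of $q$ with values in $H^\infty$. The Lie–Poisson bracket satisfies the Jacobi identity on such functions. Therefore
$$\{\{\theta_l,\theta_n\},J_j\}=0\quad\text{for all }j.$$
Thus $\{\theta_l,\theta_n\}$ is unchanged when finitely many $z_j$ are rotated. By continuity, it is unchanged when every $z_j$ is replaced by $|z_j|$.

After this replacement $q$ is even, by item 5 of (F3). Since reflection changes the sign of each angle, $\nabla\theta_l$ and $\nabla\theta_n$ are odd functions at this $q$. For even $q$, the operator $P_q$ maps odd functions to even ones. So $\int\nabla\theta_l\,P_q\nabla\theta_n=0$, which proves the claim.

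**Step 2: orbits correspond to leaves.** Let $q\in U_m$, and let $\mathcal M$ be the preimage under $\Psi_m$ of the leaf through $\Psi_m(q)$. Let $M_q$ be the monodromy at $\lambda=0$.

By (F1), $M_q=\pm1$ if and only if $m\ge1$ and $G_m=\{0\}$. This is equivalent to $w_m=0$ and $C=0$, that is, to $(A,w_m)=0$. Call this case *exceptional*. By (a), $\mathcal M$ is a connected submanifold of $H^\infty$. Its codimension is $3$ in the exceptional case and $1$ otherwise.

If $\psi''=q\psi$, then $(f')^{-1/2}\,\psi\circ f$ solves the same equation for $q^f$. So the conjugacy class of $M_q$ is constant along the orbit of $q$. The orbit is path connected, so by (11) it stays in $U_m$. Along it $C$ is constant, and either all points are exceptional or none is. Hence the orbit lies in $\mathcal M$, and $\operatorname{im}P_q\subset T_q\mathcal M$.

The operator $P_q$ is elliptic and skew-symmetric, so $\operatorname{im}P_q=(\ker P_q)^\perp$. The solutions of $P_q\xi=0$ on $\mathbb R$ are the quadratic forms in solutions of $\psi''=q\psi$. The monodromy acts on them by $\mathrm{Sym}^2M_q\cong\mathrm{Ad}\,M_q$. So $\ker P_q$ has dimension $3$ in the exceptional case and $1$ otherwise. Comparing codimensions gives
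$$T_q\mathcal M=\operatorname{im}P_q .$$

Since $\dim\ker P_q$ is constant on $\mathcal M$, the orthogonal projection $\Pi_q$ onto $\ker P_q$ depends smoothly on $q\in\mathcal M$. Given a smooth path $q_t$ in $\mathcal M$, put $\xi_t=(P_{q_t}+\Pi_{q_t})^{-1}\dot q_t$. Then $\dot q_t=P_{q_t}\xi_t$. The flow defined by $\dot f_t=-\xi_t\circ f_t$, $f_0=\mathrm{id}$, satisfies $q_t^{f_t}=q_0$. So $\mathcal M$ is a single orbit.

Applied to radial paths in a chart of $\mathcal M$, this construction gives smooth local sections of the orbit map $\mathrm{Diff}^+(S^1)\to\mathcal M$. So the manifold structure of $\mathcal M$ is that of the homogeneous space.

**Step 3: the symplectic forms agree.** Let $\Omega'$ be the pullback to $\mathcal M$ of the symplectic form of the model leaf. In the exceptional case, omit the index $m$ in what follows.

Consider a point $q\in\mathcal M$ at which all $z_n\ne0$. By Steps 1 and 2, in the coordinates $(J_n,\theta_n)$ of the leaf,
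$$P_q\nabla J_n=\partial/\partial\theta_n,\qquad P_q\nabla\theta_n=-\partial/\partial J_n .$$
So for $F=J_n$ or $F=\theta_n$, and for any tangent vector $Y=P_q\eta$,
$$\Omega(P_q\nabla F,Y)=dF(Y)=\Omega'(P_q\nabla F,Y).$$
The vectors $P_q\nabla F$ span a dense subspace of $T_q\mathcal M$. Both $\Omega(\cdot,Y)=-\int\eta\,(\cdot)$ and $\Omega'(\cdot,Y)$ are continuous. Hence $\Omega=\Omega'$ at $q$.

Such points are dense in $\mathcal M$. For fixed $\xi,\eta$, the values of both forms on $(P_q\xi,P_q\eta)$ are continuous in $q$. So $\Omega=\Omega'$ on all of $\mathcal M$. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

Write $\vartheta^2=24b_0/c$, which may be negative. The constant $b_0$ corresponds to $q_0=-\pi^2\vartheta^2$. For this potential $z=0$ and $k(\lambda)=\sqrt{\lambda+\pi^2\vartheta^2}$. We define coordinates $\zeta_n$, $n\in\mathcal N$, in three cases.

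*Case $\vartheta^2<1$.* Take $m=0$. The orbit is the leaf $C=\pi^2\vartheta^2$. Put $\zeta_n=w_n$.

*Case $\vartheta=m$, a positive integer.* The orbit is the leaf $(A,w_m)=0$ in $U_m$. Put $\zeta_n=w_n$ for $n\ne m$.

*Case $m<\vartheta<m+1$ with $m\ge1$.* Let $\alpha=\pi(\vartheta-m)$. At $q_0$ we have $A=-\alpha$ and $w=0$. So $\mathcal C$ is the sheet $A=-\sqrt{\alpha^2+|w_m|^2}$ of a hyperboloid. It has the equivariant real analytic parametrization
$$A=-\alpha-|\zeta_m|^2,\qquad w_m=\zeta_m\sqrt{2\alpha+|\zeta_m|^2},\qquad\zeta_m\in\mathbb C,$$
with inverse $\zeta_m=w_m/\sqrt{\alpha-A}$. Put $\zeta_n=w_n$ for $n\ne m$.

In all three cases, Theorem 1 shows that $(\zeta_n)_{n\in\mathcal N}$ is an equivariant diffeomorphism of the orbit onto the space of all rapidly decreasing sequences. With the signs $\epsilon_n$ of the corollary, $dJ_n=\epsilon_n\,d|\zeta_n|^2$ and $\theta_n=\arg\zeta_n$. Hence
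$$\Omega=-i\sum\epsilon_n\,d\zeta_n\wedge d\bar\zeta_n,\qquad[q]=-\pi^2\vartheta^2+2\pi\sum\epsilon_n\,n|\zeta_n|^2 .$$
Put $u_n=\zeta_n/\sqrt{\pi n}$ and use (1) to obtain the stated formulas.

By (11), the closure of the orbit in $H^N$ lies in $U_m$. In each case $\mathcal C$ is closed. So Theorem 1(a) identifies this closure with the product of $\mathcal C$ and the space of all $(w_n)_{n\ne m}$ in $\ell^2_{N+3/2}$. This proves the last assertion. ∎

The remaining leaves have $\mathcal C$ equal to a half-cone or a one-sheeted hyperboloid. On them $w_m\ne0$, so rotations have no fixed point. A Virasoro orbit is therefore equivariantly symplectomorphic to a vector space with a linear circle action exactly when it contains a constant.

## 8. Proof of Theorem 3

For $b_0\le0$ the required chart is constructed in [ACY].

For the converse we use the classification of bounded modules [MP, Ma]. Consider the Witt algebra with relations $[e_j,e_l]=(l-j)e_{j+l}$. Suppose that $e_0$ is diagonalizable on an irreducible module, with eigenspaces of bounded dimension. Then the module is one of the following:

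- the trivial module;
- a tensor density module, whose weights fill a whole coset of $\mathbb Z$;
- the module $\mathbb C[t,t^{-1}]/\mathbb C$, which has a basis $v_n$ ($n\ne0$) with $e_jv_n=nv_{n+j}$, where $v_0=0$.

Suppose that a chart as in Theorem 3 exists. Place $q_0=-\pi^2\vartheta^2$ at the origin, where $\vartheta^2=24b_0/c$, and write $P=P_{q_0}$. Identify the target space with the tangent space $\operatorname{im}P$ by the differential of the chart at $q_0$. The constant symplectic form, divided by $c/6$, is then $\Omega$ at $q_0$.

A vector field $\xi$ acts by an affine vector field $Y\mapsto T(\xi)Y+P\xi$. The commutation relations of these vector fields say that $T$ is a representation and that
$$P[\xi,\eta]=T(\xi)P\eta-T(\eta)P\xi,\qquad[\xi,\eta]=\xi\eta'-\xi'\eta.\tag{14}$$
Each $T(\xi)$ is skew with respect to $\Omega$. Also $T(1)=\partial_x$, since this is the linearization of the rotations at their fixed point.

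Complexify, and put $e_j=e^{2\pi ijx}/(2\pi i)$. The eigenvectors of $T(e_0)$ are the functions $e^{2\pi inx}$ with $|n|\in\mathcal N$. They span a module $E$ whose weights have multiplicity one and lie in $\mathbb Z\setminus\{0\}$.

By the classification, an irreducible subquotient of $E$ must be $\mathbb C[t,t^{-1}]/\mathbb C$. That module already has every nonzero integer as a weight, so it is all of $E$. Choose the basis $v_n$ as above.

For $n\ge1$ write $Pe_n=\beta_nv_n$. Equation (14) for $e_1$ and $e_n$ gives $(n-1)\beta_{n+1}=n\beta_n-\beta_1$. By induction,
$$\beta_n=\beta_1+(n-1)(\beta_2-\beta_1).$$

Consider the Hermitian form $H(Y,Z)=i\Omega(Y,\bar Z)$. Since $\bar e_j=-e_{-j}$, we have $H(T(e_1)Y,Z)=H(Y,T(e_{-1})Z)$. Taking $Y=v_n$ and $Z=v_{n+1}$ gives
$$nH(v_{n+1},v_{n+1})=(n+1)H(v_n,v_n).$$
So $H(v_n,v_n)=\gamma n$ for $n\ge1$, with a real constant $\gamma$. On the other hand, (1) gives
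$$H(Pe_n,Pe_n)=i\int_0^1e_n\,P\bar e_n=\pi n(n^2-\vartheta^2).$$
Comparing the two expressions,
$$\pi(n^2-\vartheta^2)=\gamma\,|\beta_1+(n-1)(\beta_2-\beta_1)|^2\qquad(n=1,2,\dots).$$
Both sides are polynomials in $n$, so the identity holds for all real $n$. The right side does not change sign. Hence $\vartheta^2\le0$, that is, $b_0\le0$. ∎
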